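\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}

\title[A short construction of Lewark's homomorphism]
{A short construction of Lewark's concordance homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Concordance, Khovanov homology, Rasmussen invariants, local equivalence}
\subjclass[2020]{57K10, 57K18}

\begin{document}

\begin{abstract}
We give a short proof of Lewark's theorem that the universal Khovanov complex
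defines a homomorphism from the smooth concordance group to a group of chain
complexes, which refines all Rasmussen invariants. The group structure follows
from one lemma about morphism complexes, and the linear independence of Lewark's
staircases from a greatest common divisor.
\end{abstract}

\maketitle

\section{Introduction}

Rasmussen~\cite{Ras} used Khovanov homology~\cite{Kh1} to define a homomorphism
$s_0$ from the smooth concordance group $\mathcal{C}$ to $\Z$. There is a version
$s_c$ for fields of each characteristic~$c$~\cite{MTV}, and an integral version
$s^{\Z}$ due to Sch\"utz~\cite{Sch}. All of them are read off from the universal
Khovanov complex $C(D)$ of a knot diagram $D$, a graded complex over the polynomial
ring~$\Z[G]$. Lewark~\cite{Lew} showed that this complex is itself a concordance
homomorphism, once one regards it as a \emph{knot-like} complex up to
\emph{$Z$-equivalence} (Definition~\ref{def:main}). A construction that also
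incorporates odd Khovanov homology was found independently by
Dunfield--Lipshitz--Sch\"utz~\cite{DLS}.

The purpose of this note is to simplify the proof of Lewark's main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Lew}}]\label{thm:group}
The tensor product makes the set $\mathcal{G}$ of $Z$-equivalence classes of
knot-like complexes an abelian group. Its neutral element is the class of $\Z[G]$,
and the class of $C$ has the class of the dual $C^*$ as its inverse. The formula
$S(K)=[C(D)]$, where $D$ is any diagram of $K$, defines a homomorphism
$S\colon\mathcal{C}\to\mathcal{G}$.
\end{theorem}

We also give short proofs of the other two theorems announced in~\cite{Lew}, which
measure the strength of~$S$.

\begin{theorem}[{\cite[Theorem 1.2]{Lew}}]\label{thm:determines}
The class $S(K)$ determines $s^{\Z}(K)$, and it determines $s_c(K)$ in every
characteristic~$c$.
\end{theorem}

For $a\geq 1$, the \emph{staircase} $\Sigma_{(a)}$ is the complex with basis $x,y,z$
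in (homological, quantum) bidegrees $(0,2)$, $(0,0)$, $(1,2)$, and differential
\[
dx=az,\qquad dy=Gz.
\]
Write $W_n$ for the $3n$-twisted positive Whitehead double of the torus knot
$T_{2,2n+1}$. The following is reported in~\cite{Lew} to hold for $n\leq 12$, by
computer calculation. We do not prove it here.

\begin{conjecture}[{\cite[Conjecture 1.3]{Lew}}]\label{conj}
$S(W_n)=[\Sigma_{(2^n)}]$ for all $n\geq 1$.
\end{conjecture}

\begin{theorem}[{\cite[Theorem 1.4]{Lew}}]\label{thm:independent}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item The classes $[\Sigma_{(2^n)}]\in\mathcal{G}$, $n\geq1$, are linearly
independent.
\item Conjecture~\ref{conj} implies that the classes $S(W_n)$ are linearly
independent, so that the $W_n$ freely generate a subgroup
$\Z^{\oplus\infty}\subset\mathcal{C}$.
\item There are knots $J_n$ such that $S(J_n)$ is trivial and $W_n\#J_n$ is
topologically slice. Conjecture~\ref{conj} implies that the $W_n\#J_n$ freely
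generate a subgroup $\Z^{\oplus\infty}\subset\mathcal{C}$ of topologically slice
knots.
\end{enumerate}
\end{theorem}

With the computed cases $n=1,2$, it follows that $S$ is strictly stronger than all
the $s_c$ and $s^{\Z}$ together (Corollary~\ref{cor:strict}).

The difficulty in Theorem~\ref{thm:group} is the existence of inverses. Lewark
writes down a cotrace $\Z[G]\to C\otimes C^*$ and a trace in the opposite direction,
checks in a basis that both are chain maps, computes their composite from the Euler
characteristic, and applies a lemma on direct summands
\cite[Lemmas 6.2 and 6.3]{Lew}. Trace and cotrace are likewise the tool in Heegaard
Floer theory \cite[Proposition 8.8]{HMZ}, \cite[Lemma 2.18]{Zem}. The theorem is
also a special case of \cite[Proposition 3.12]{DLS}, and the recent study of
$\mathcal{G}$ by Lipshitz~\cite{Lip} quotes the group structure from
\cite{Lew,DLS}.

Our proof examines no map other than the identity. We observe that the existence of
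a $Z$-isomorphism $A\to B$ depends only on the \emph{isomorphism type} of the complex
$\Hom(A,B)$. The tensor--hom adjunction then yields the rule
\[
A\otimes B\leq C\quad\Longleftrightarrow\quad A\leq C\otimes B^*
\]
for the preorder underlying $Z$-equivalence, and the theorem follows by
substituting into this rule. For Theorem~\ref{thm:independent}(i), the proof
in~\cite{Lew} reduces products of staircases to a normal form through a sequence of
basis changes. Lipshitz~\cite{Lip} obtains much more, namely $\Z^{\oplus\infty}$
summands of $\mathcal{G}$ on which all $s_c$ vanish, by analyzing complexes over
$\Z_p[G]/(pG)$. We need no normal form: we set $G=2^m$ and take the greatest common
divisor of the coordinates of one cycle.

Several of the ingredients have precedents. Comparing two complexes by way of
$B\otimes A^*$ is the idea behind Hom's $\varepsilon$-equivalence~\cite{Hom} and
behind $\nu^+$-equivalence (see~\cite{Sat}). Generating cycles are used to detect the
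trivial class in \cite[Theorem 5.1]{DLS}. The displayed rule is a residuation law in
the sense of Ward--Dilworth~\cite{WD}, and our manipulations with it are standard in
that setting. The divisibility of a generating cycle is used in
\cite[Lemma 7.8]{Lew} to tell normal forms apart, and divisibility after
specializing $G$ is the basis of the invariants of Sano~\cite{San} and
Sano--Sato~\cite{SS}. The proof of Theorem~\ref{thm:determines} is the usual
filtration argument. For Theorem~\ref{thm:independent}(iii) we keep Lewark's choice
of knots, but replace the theory of squeezed knots by the slice--Bennequin argument
of Plamenevskaya~\cite{Pla} and Shumakovitch~\cite{Shu}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:box} lists what we
use about Khovanov homology. Theorem~\ref{thm:group} is proved in
Section~\ref{sec:group}, and Theorem~\ref{thm:determines} in
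Section~\ref{sec:ras}. Sections~\ref{sec:calc} and~\ref{sec:top} contain the proof of
Theorem~\ref{thm:independent}.

\section{Preliminaries on graded complexes}\label{sec:prelim}

Let $R=\Z[G]$, with $G$ in bidegree $(0,-2)$. A \emph{complex} is a bigraded free
$R$-module with a finite homogeneous basis in even quantum degrees, together with a
differential of bidegree $(1,0)$. Isomorphisms preserve bidegrees. We write $q^kR$
for the rank one complex generated in bidegree $(0,k)$, and $R$ for $q^0R$.

For complexes $A$ and $B$, the modules $A\otimes B$ and $\Hom(A,B)$, both taken
over $R$, are complexes with the usual differentials
\[
d(a\otimes b)=da\otimes b+(-1)^{|a|}a\otimes db,\qquad
df=d\circ f-(-1)^{|f|}f\circ d,
\]
where $|\cdot|$ is the homological degree. So a chain map $A\to B$ of quantum degree
$k$ is a cycle of bidegree $(0,k)$ in $\Hom(A,B)$. The \emph{dual} of $B$ is
$B^*=\Hom(B,R)$. (In~\cite{Lew} its differential carries no sign. Multiplying the
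chain modules by suitable signs identifies the two versions.) We will use the
textbook isomorphisms
\begin{equation}\label{eq:adj}
\Hom(A\otimes B,C)\;\cong\;\Hom(A,\Hom(B,C))\;\cong\;\Hom(A,C\otimes B^*).
\end{equation}
The first is currying. The second identifies $c\otimes\varphi$ with
$b\mapsto c\,\varphi(b)$, which is possible because $B$ has a finite basis.

A bar denotes the result of setting $G=1$, that is, of tensoring with
$Z=R/(G-1)$. Thus $\ol{C}$ is a complex of free abelian groups, and the bar commutes
with $\otimes$ and $\Hom$. A chain $x$ of given quantum degree is determined by
$\ol{x}$, since the degree dictates the power of $G$ in each coordinate.

\begin{definition}[\cite{Lew}]\label{def:main}
A complex $C$ is \emph{knot-like} if the homology of $\ol{C}$ is $\Z$, in
homological degree~$0$. A homogeneous chain map $f\colon A\to B$ of knot-like
complexes is a \emph{$Z$-isomorphism} if $\ol{f}$ induces an isomorphism on $H_0$.
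Write $A\leq B$ if there is a $Z$-isomorphism $A\to B$ of quantum degree~$0$. Call
$A$ and $B$ \emph{$Z$-equivalent}, written $A\sim B$, if $A\leq B\leq A$.
\end{definition}

The relation $\leq$ is reflexive and transitive, and isomorphic knot-like complexes
are $Z$-equivalent. A complex of free abelian groups with free homology splits as
its homology plus a contractible complex. Hence $C$ is knot-like if and only if
$\ol{C}$ is homotopy equivalent to $\Z$. Since
$\Z\otimes_{\Z}\Z=\Z=\Hom_{\Z}(\Z,\Z)$, the complexes $A\otimes B$, $\Hom(A,B)$ and
$B^*$ are knot-like whenever $A$ and $B$ are.

\section{What we use about Khovanov homology}\label{sec:box}

Let $C(D)$ be the reduced Khovanov complex of the knot diagram $D$ for the Frobenius
algebra $R[X]/(X^2+GX)$. We rely on the following standard facts
\cite{BN,Kh2,Ras,San}. They are among the axioms from which \cite[Section 3]{Lew}
starts.

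\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $C(D)$ is knot-like.
\item\label{K2} $C(D\#D')\cong C(D)\otimes C(D')$.
\item\label{K3} If the knots with diagrams $D$ and $D'$ are joined by a smooth
connected cobordism of genus $g$, then there is a $Z$-isomorphism $C(D)\to C(D')$ of
quantum degree $-2g$.
\end{enumerate}

One more fact is needed, in Section~\ref{sec:top} only. The group
$H_0(\ol{C(D)})$ is generated by Lee's cycle, which lies in the summand of the
oriented resolution (\cite{Lee,San,SS}, see also \cite[Section 4]{Lew}). If $D$ has
writhe $w$ and $k$ Seifert circles, the basis elements of that summand have quantum
degrees $w\pm1\pm\dots\pm1$, with $k-1$ signs. Hence:

\begin{enumerate}[label=(K\arabic*),start=4]
\item\label{K4} $H_0(\ol{C(D)})$ is generated by a cycle that is a combination of
basis elements of quantum degree at least $w-k+1$.
\end{enumerate}

\section{The homomorphism \texorpdfstring{$S$}{S}}\label{sec:group}

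\begin{lemma}\label{lem:key}
Let $A$ and $B$ be knot-like, and let $M=\Hom(A,B)$. Then $A\leq B$ if and only if
$M$ contains a cycle $f$ of bidegree $(0,0)$ such that $\ol{f}$ generates
$H_0(\ol{M})$. In particular, whether $A\leq B$ holds depends only on the
isomorphism type of~$M$.
\end{lemma}

\begin{proof}
Choose homotopy equivalences $i\colon\Z\to\ol{A}$ and $p\colon\ol{B}\to\Z$. Then
$\varphi\mapsto p\,\varphi\, i$ is a homotopy equivalence from
$\ol{M}=\Hom_{\Z}(\ol{A},\ol{B})$ to $\Hom_{\Z}(\Z,\Z)=\Z$. So for a chain map
$f\colon A\to B$, the cycle $\ol{f}$ generates $H_0(\ol{M})$ exactly when
$p\ol{f}i=\pm1$. This says that $\ol{f}$ induces an isomorphism on~$H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Lemma~\ref{lem:key} and \eqref{eq:adj}, all knot-like $A,B,C$ satisfy
\begin{equation}\label{eq:rule}
A\otimes B\leq C\quad\Longleftrightarrow\quad A\leq C\otimes B^*.
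\end{equation}
Starting each time from reflexivity, we find
\begin{align*}
A'\otimes B\leq A'\otimes B
  &\quad\Longrightarrow\quad A'\leq (A'\otimes B)\otimes B^*,\\
R\otimes B\leq B
  &\quad\Longrightarrow\quad R\leq B\otimes B^*,\\
B^*\leq R\otimes B^*
  &\quad\Longrightarrow\quad B^*\otimes B\leq R.
\end{align*}
If $A\leq A'$, the first line and \eqref{eq:rule} give $A\otimes B\leq A'\otimes B$.
Up to isomorphism, $\otimes$ is commutative and associative with unit~$R$, so it
makes $\mathcal{G}$ a commutative monoid. The other two lines say that
$B\otimes B^*\sim R$. Thus $\mathcal{G}$ is an abelian group with inverses as
claimed.

By \ref{K1} and the case $g=0$ of \ref{K3}, applied in both directions, the class
$[C(D)]\in\mathcal{G}$ depends only on the concordance class of the knot. By
\ref{K2}, the resulting map $S$ is a homomorphism.
\end{proof}

\begin{remark}
Unwinding \eqref{eq:adj} shows that the two maps between $R$ and $B\otimes B^*$ are
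the cotrace and the trace. We did not have to verify anything about them, because
by Lemma~\ref{lem:key} any isomorphism of morphism complexes carries
$Z$-isomorphisms to $Z$-isomorphisms.
\end{remark}

\section{Rasmussen invariants over fields and over \texorpdfstring{$\Z$}{Z}}
\label{sec:ras}

Let $\Lambda$ be $\Z$ or a field, and let $C$ be knot-like. A homotopy equivalence
$\ol{C}\simeq\Z$ identifies $H_0(\ol{C}\otimes_{\Z}\Lambda)$ with $\Lambda$, uniquely
up to sign. For even $k$, let
\[
I_k(C;\Lambda)=\bigl\{[\ol{x}]\ \big|\
x\in C\otimes_{\Z}\Lambda\text{ is a cycle of bidegree }(0,k)\bigr\}\subset\Lambda .
\]
These ideals form the quantum filtration, in terms of which the invariants of
Theorem~\ref{thm:determines} are defined (see \cite[Sections 5 and 8]{Lew}). For a
field $\F$ of characteristic $c$,
\[
s_c(K)=\max\{k\mid I_k(C(D);\F)\neq0\}.
\]
This is also the quantum degree of the generator of $H_0(C(D)\otimes_{\Z}\F)$ modulo
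$\F[G]$-torsion, since a homogeneous class vanishes at $G=1$ exactly if it is
torsion. The tuple $s^{\Z}(K)$ lists the largest $k$ with $I_k(C(D);\Z)\neq0$,
followed by the successive indices in the chain
$I_k\subset I_{k-2}\subset\cdots$ until the chain reaches~$\Z$.

\begin{proof}[Proof of Theorem~\ref{thm:determines}]
A $Z$-isomorphism $A\to B$ of quantum degree $0$ preserves cycles of bidegree
$(0,k)$, and induces $\pm1$ on $\Lambda$. So $A\leq B$ implies
$I_k(A;\Lambda)\subset I_k(B;\Lambda)$, and $A\sim B$ implies equality.
\end{proof}

\section{Calculations with staircases}\label{sec:calc}

The staircase $\Sigma_{(a)}$ contains the cycle
\[
v_a=Gx-ay
\]
of bidegree $(0,0)$. At $G=1$ the differential $\Z^2\to\Z$ is onto, with kernel
generated by $\ol{v_a}$. So $\Sigma_{(a)}$ is knot-like.

\begin{lemma}\label{lem:gcd}
Let $A=\Sigma_{(a_1)}\otimes\dots\otimes\Sigma_{(a_r)}$ and
$B=\Sigma_{(b_1)}\otimes\dots\otimes\Sigma_{(b_s)}$, where $r,s\geq0$. If $A\leq B$,
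then $\prod_i\gcd(a_i,N)$ divides $\prod_j\gcd(b_j,N)$ for every integer $N\geq1$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, the cycle $v_A=v_{a_1}\otimes\dots\otimes v_{a_r}$ yields a
generator of $H_0(\ol{A})$, and likewise $v_B$ for $B$. Let $f\colon A\to B$ be a
$Z$-isomorphism of quantum degree~$0$. As $B$ vanishes in homological degree $-1$,
the equation $\ol{f(v_A)}=\pm\ol{v_B}$ holds for chains, and not just in homology.
Both $f(v_A)$ and $v_B$ have quantum degree $0$, so $f(v_A)=\pm v_B$.

Now set $G=N$. Then $f$ becomes an integer matrix, and $v_A$ becomes the integer
vector $\bigotimes_i(N,-a_i)$, whose coordinates have greatest common divisor
$\prod_i\gcd(a_i,N)$. This number divides all coordinates of $f(v_A)=\pm v_B$, hence
also their greatest common divisor $\prod_j\gcd(b_j,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}(i) and (ii)]
Write $\mathcal{G}$ additively, and suppose that a finite sum
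$\sum_n\lambda_n[\Sigma_{(2^n)}]$ vanishes. Moving the negative terms to the other
side gives $A\sim B$ for two products of staircases. Lemma~\ref{lem:gcd}, applied in
both directions with $N=2^m$, yields
\[
\sum_n\lambda_n\min(n,m)=0\qquad\text{for all }m\geq0.
\]
Subtracting the equation for $m-1$ from that for $m$ gives
$\sum_{n\geq m}\lambda_n=0$ for all $m\geq1$. So every $\lambda_m$ is zero. This
proves (i), and (ii) follows because $S$ is a homomorphism.
\end{proof}

The next statement is the only place where we use a computer calculation, namely the
cases $n=1,2$ of Conjecture~\ref{conj}, quoted from~\cite{Lew}.

\begin{corollary}\label{cor:strict}
The knots $W_1$ and $W_2$ have the same $s^{\Z}$ and the same $s_c$ for all $c$, but
$S(W_1)\neq S(W_2)$.
\end{corollary}

\begin{proof}
The inequality follows from Theorem~\ref{thm:independent}(i). Let $n\geq1$. The
cycles of homological degree $0$ in $\Sigma_{(2^n)}\otimes_{\Z}\Lambda$ are the
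$\Lambda[G]$-multiples of $x$ if $\Lambda$ has characteristic $2$, and of $v_{2^n}$
otherwise. So $I_k(\Sigma_{(2^n)};\Lambda)$ equals $\Lambda$ for $k\leq2$ in the
first case and for $k\leq0$ in the second, and is zero for larger $k$. This does not
depend on~$n$.
\end{proof}

\section{Topologically slice knots}\label{sec:top}

A knot is \emph{strongly quasipositive} if it is the closure of a braid on $k$
strands that is a product of $b$ elements of the form
$(\sigma_i\cdots\sigma_{j-1})\,\sigma_j\,(\sigma_i\cdots\sigma_{j-1})^{-1}$ with
$i\leq j$. It then bounds a \emph{quasipositive} Seifert surface made of $k$ disks
and $b$ bands, whose genus $g$ satisfies $2g=b-k+1$.

\begin{lemma}\label{lem:sqp}
In this situation, the knot $K$ has $S(K)=[q^{2g}R]$.
\end{lemma}

\begin{proof}
The closed braid diagram $D$ has writhe $b$ and $k$ Seifert circles. So the cycle in
\ref{K4} involves only basis elements of quantum degree at least $2g$. Multiplying
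them by suitable powers of $G$ lifts it to a chain $u\in C(D)$ of bidegree $(0,2g)$.
This chain is a cycle, because $du$ is homogeneous and $\ol{du}=0$. Hence
$q^{2g}R\leq C(D)$.

Conversely, the Seifert surface provides a cobordism of genus $g$ from $K$ to the
unknot, whose complex is $Z$-equivalent to $R$ by Theorem~\ref{thm:group}. By
\ref{K3}, there is a $Z$-isomorphism $C(D)\to R$ of quantum degree $-2g$. This means
$C(D)\leq q^{2g}R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}(iii)]
We quote two facts from topology. First, every knot is topologically concordant to a
strongly quasipositive knot \cite[Theorem 1]{BF}. Second, the untwisted positive
Whitehead double $P$ of $T_{2,3}$ bounds a quasipositive Seifert surface of genus
one~\cite{Rud}, and is topologically slice because its Alexander polynomial is
trivial~\cite{FQ}.

Choose a strongly quasipositive knot $Q_n$ topologically concordant to $-W_n$, with
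a quasipositive surface of genus $g_n$, and let $J_n=Q_n\#(-P)^{\#g_n}$. Then
$W_n\#J_n$ is topologically slice. By Lemma~\ref{lem:sqp},
$S(Q_n)=[q^{2g_n}R]=g_nS(P)$, so $S(J_n)$ is trivial. Thus $S(W_n\#J_n)=S(W_n)$, and
the last claim follows from~(ii).
\end{proof}

\begin{thebibliography}{HMZ18}\small

\bibitem[BN05]{BN} D.~Bar-Natan,
\emph{Khovanov's homology for tangles and cobordisms},
Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BF19]{BF} M.~Borodzik and P.~Feller,
\emph{Up to topological concordance, links are strongly quasipositive},
J. Math. Pures Appl. \textbf{132} (2019), 273--279.

\bibitem[DLS23]{DLS} N.~M.~Dunfield, R.~Lipshitz and D.~Sch\"utz,
\emph{Local equivalence and refinements of Rasmussen's $s$-invariant},
arXiv:2312.09114.

\bibitem[FQ90]{FQ} M.~H.~Freedman and F.~Quinn,
\emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[HMZ18]{HMZ} K.~Hendricks, C.~Manolescu and I.~Zemke,
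\emph{A connected sum formula for involutive Heegaard Floer homology},
Selecta Math. \textbf{24} (2018), 1183--1245.

\bibitem[Hom14]{Hom} J.~Hom,
\emph{The knot Floer complex and the smooth concordance group},
Comment. Math. Helv. \textbf{89} (2014), 537--570.

\bibitem[Kho00]{Kh1} M.~Khovanov,
\emph{A categorification of the Jones polynomial},
Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kho06]{Kh2} M.~Khovanov,
\emph{Link homology and Frobenius extensions},
Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[Lee05]{Lee} E.~S.~Lee,
\emph{An endomorphism of the Khovanov invariant},
Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[Lew24]{Lew} L.~Lewark,
\emph{A new concordance homomorphism from Khovanov homology},
arXiv:2401.08480.

\bibitem[Lip26]{Lip} R.~Lipshitz,
\emph{On Khovanov local equivalence groups}, arXiv:2610.37595.

\bibitem[MTV07]{MTV} M.~Mackaay, P.~Turner and P.~Vaz,
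\emph{A remark on Rasmussen's invariant of knots},
J. Knot Theory Ramifications \textbf{16} (2007), 333--344.

\bibitem[Pla06]{Pla} O.~Plamenevskaya,
\emph{Transverse knots and Khovanov homology},
Math. Res. Lett. \textbf{13} (2006), 571--586.

\bibitem[Ras10]{Ras} J.~Rasmussen,
\emph{Khovanov homology and the slice genus},
Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[Rud93]{Rud} L.~Rudolph,
\emph{Quasipositivity as an obstruction to sliceness},
Bull. Amer. Math. Soc. \textbf{29} (1993), 51--59.

\bibitem[San20]{San} T.~Sano,
\emph{A description of Rasmussen's invariant from the divisibility of Lee's
canonical class}, J. Knot Theory Ramifications \textbf{29} (2020), 2050037.

\bibitem[SS22]{SS} T.~Sano and K.~Sato,
\emph{A family of slice-torus invariants from the divisibility of Lee classes},
arXiv:2211.02494.

\bibitem[Sat19]{Sat} K.~Sato,
\emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.

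\bibitem[Sch22]{Sch} D.~Sch\"utz,
\emph{On an integral version of the Rasmussen invariant}, arXiv:2202.00445.

\bibitem[Shu07]{Shu} A.~Shumakovitch,
\emph{Rasmussen invariant, slice-Bennequin inequality, and sliceness of knots},
J. Knot Theory Ramifications \textbf{16} (2007), 1403--1412.

\bibitem[WD39]{WD} M.~Ward and R.~P.~Dilworth,
\emph{Residuated lattices},
Trans. Amer. Math. Soc. \textbf{45} (1939), 335--354.

\bibitem[Zem19]{Zem} I.~Zemke,
\emph{Connected sums and involutive knot Floer homology},
Proc. Lond. Math. Soc. \textbf{119} (2019), 214--265.

\end{thebibliography}

\end{document}
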